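\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cm}{\overline{\mathbb C}_-}
\newcommand{\one}{\mathbf 1}
\newcommand{\ma}{\mathsf a}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Local error control makes explicit Runge--Kutta pairs\\ stable and convergent for stiff dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit Runge--Kutta codes select their time steps by keeping an embedded error estimate below a tolerance $\tau$. It has long been observed that this rule also enforces stability on stiff problems and on semi-discretized partial differential equations. We prove it for a class of pairs containing the Dormand--Prince 5(4) pair. If $A$ is any bounded dissipative operator on a Hilbert space, normal or not, every sequence of accepted steps for $\dot y=Ay$ satisfies $\|u_n\|\le\|u_0\|+C\tau\sqrt{\log(2+h_*\|A\|)}$ at all times, where $h_*$ is the largest step and $C$ depends only on the pair. No CFL condition is assumed, and the logarithmic factor is sharp. We deduce global error bounds for linear and semilinear equations, and show in the linear case that the usual controller needs no more steps, in order of magnitude, than accuracy and the CFL condition require. Among pairs of odd order whose error polynomial has full degree, we characterize those for which the linear error bound holds. The key step is to rewrite the accepted steps as perturbations of a contractive scheme that damps the perturbations faster than they accumulate.
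\end{abstract}

\section{Introduction}

General-purpose integrators choose their time steps by local error control. A step is attempted, its error is estimated with a second formula sharing the same stages, and the step is kept only if the estimate lies below a tolerance. The rule was designed for accuracy, but it appears to provide stability as well. On a stiff problem an explicit code does not blow up: it slows down to steps of the size prescribed by the Courant--Friedrichs--Lewy (CFL) condition and returns an accurate answer. Our purpose is to prove this for the Dormand--Prince pair \cite{DP}, which underlies \texttt{ode45} in MATLAB and \texttt{RK45} in SciPy, and to identify the properties of a pair that make it true.

For ordinary differential equations, the classical explanation goes back to Hall \cite{Hall}, and was developed in \cite{HH,Gus} and \cite[Section IV.2]{HW}. It linearizes the step size recursion about an equilibrium for a test equation with one dominant eigenvalue or conjugate pair. It is therefore local, and eigenvalues are a poor guide for non-normal systems \cite{HT}. Stuart and Humphries \cite{SH} obtained global stability theorems for special pairs, which they call essentially algebraically stable. For general pairs, Higham and Stuart \cite{HS} derived similar conclusions under the \emph{hypothesis} that the error control is successful. The convergence proofs of \cite{Stu,LS} concern a fixed equation as the tolerance tends to zero, and are not uniform in the stiffness.

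For partial differential equations, the stability of explicit Runge--Kutta methods is well understood when a CFL condition is imposed, see \cite{SS,Tad}. The experiments of \cite{RDPK,Ran} show that error control can replace this condition, with a tolerance that hardly depends on the mesh. Rigorous error bounds are available for residual estimators \cite{RG} and for adaptive implicit schemes \cite{FN}, and both of these works point out the lack of a comparable theory for embedded estimators. To our knowledge, it has remained open whether the acceptance test of a standard high-order pair, by itself, implies stability and convergence on stiff systems. This is the problem addressed here.

Let us fix the setting. In a Hilbert space $H$ we consider
\begin{equation}\label{ode}
\dot y(t)=f(t,y(t)),\qquad f(t,y)=Ay+g(t,y).
\end{equation}
An explicit pair with $s$ stages consists of a strictly lower triangular real matrix $\ma=(a_{ij})$ and of weights $b,\hat b\in\R^s$, each with sum $1$. We write $\one=(1,\dots,1)^T$, $c=\ma\one$ and $d=b-\hat b$, and we suppose that $c\in[0,1]^s$. A stage that is reused in the next step is counted among the $s$ stages. A step of length $h_n$ from $(t_n,u_n)$, where $t_0=0$ and $t_{n+1}=t_n+h_n$, reads
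\begin{equation}\label{rk}
\begin{gathered}
U_i=u_n+\sum_j a_{ij}K_j,\qquad K_i=h_nf(t_n+c_ih_n,U_i),\\
u_{n+1}=u_n+\sum_ib_iK_i,\qquad \eps_n=\sum_id_iK_i .
\end{gathered}
\end{equation}
It is \emph{accepted} if it passes the error-per-step test
\begin{equation}\label{test}
\|\eps_n\|\le\tau .
\end{equation}
An \emph{accepted sequence} is any sequence of accepted steps, however their lengths were chosen. If $g=0$, then $u_{n+1}=R(h_nA)u_n$ and $\eps_n=E(h_nA)u_n$, with the polynomials
\[
R(z)=1+zb^T(I-z\ma)^{-1}\one,\qquad E(z)=zd^T(I-z\ma)^{-1}\one .
\]
We denote by $q$ the order of the zero of $E$ at the origin, and by $\Cm$ the closed left half-plane. Our standing assumptions are the following.

\medskip
\noindent{\bf Assumption 1:} $A\neq0$ is bounded and dissipative, that is, $\Re\langle Av,v\rangle\le0$ for all $v\in H$. The map $g$ is continuous, and $L$-Lipschitz in its second variable.

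\smallskip
\noindent{\bf Assumption 2:} $E$ has degree $s$, and $R$ has odd order: $R(z)-e^z=\beta z^{2r}+O(z^{2r+1})$ with $\beta\ne0$. Moreover $q\le 2r$.

\smallskip
\noindent{\bf Assumption 3:} (a) $E$ has no zero in $\Cm\setminus\{0\}$; \ (b) $(-1)^r\beta<0$.
\medskip

Assumption 1 covers the semi-discretizations that satisfy an energy inequality. The norm $\|A\|$, which measures the stiffness, is arbitrarily large. Assumption 3(a) says that no stiff mode is invisible to the estimator. Assumption 3(b) says that $|R|<1$ on the imaginary axis near the origin; it is the condition found by Sun and Shu \cite{SS} for strong stability under a CFL restriction. The Dormand--Prince pair satisfies Assumptions 2 and 3.

Throughout, $C$ and $\gamma,\gamma_0,\gamma_1,\gamma_2$ are positive constants that \emph{depend only on the pair}, and $C$, $\gamma$ may change from line to line. Given an upper bound $h_*$ for the steps, we set
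\begin{equation}\label{Lambda}
\Lambda=\sqrt{\log(2+h_*\|A\|)} .
\end{equation}
On an interval $[0,T]$ one can always take $h_*=T$. Three questions arise:
\begin{itemize}
\item Does \eqref{test} keep the numerical solution bounded, although the steps may violate the CFL condition?
\item Does it yield a bound on the global error that survives as $\|A\|\to\infty$?
\item Does the usual controller find steps of CFL size, rather than much smaller ones?
\end{itemize}
We answer all three positively for linear equations (Theorems \ref{linear} and \ref{dwell}), and the first two for semilinear equations when $h_*L$ is small (Theorem \ref{semi}). The stiffness enters the error bounds only through $\Lambda$. Theorem \ref{optimal} shows that this factor and Assumption 3 are both needed.

Our starting point is an idea of Stuart and Humphries \cite{SH}: since $\eps_n$ is small, multiples of it can be added to the equations \eqref{rk}, which turns the explicit step into a perturbed implicit one. Summing the perturbations would cost $n\tau$, and $n$ grows like $\|A\|$. In Section \ref{sec2} we construct a comparison scheme for which the total cost is only $\Lambda\tau$. Section \ref{sec3} contains the main results, and Section \ref{sec4} applies them to specific pairs and equations.

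\section{A contractive comparison scheme}\label{sec2}

Let $\mathcal B$ be the algebra of functions that are holomorphic near $\Cm$ and bounded on $\Cm$. We use von Neumann's inequality in the following form. If $Z$ is bounded and dissipative, $F_1,\dots,F_n\in\mathcal B$ and $x_1,\dots,x_n\in H$, then
\begin{equation}\label{vN}
\Big\|\sum_jF_j(Z)x_j\Big\|^2\le\Big(\sup_{\xi\in\R}\sum_j|F_j(i\xi)|^2\Big)\sum_j\|x_j\|^2 .
\end{equation}
This follows from Sz.-Nagy's dilation theorem \cite[Chapter I]{NF}, applied to the Cayley transform of $Z-\delta I$ with $\delta\downarrow0$. In particular $\|F(Z)\|\le\sup_\xi|F(i\xi)|$. If $H$ is real, linear statements are applied in its complexification. We also put
\[
m(\xi)=\min(1,|\xi|)^{2r}.
\]

\begin{thm}\label{comp}
Under Assumptions 2 and 3, there are real rational functions $\phi,\psi\in\mathcal B$ such that
\begin{enumerate}
\item[(i)] $R=\phi+\psi E$;
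\item[(ii)] $|\phi(i\xi)|\le1-\gamma_0m(\xi)$ for all $\xi\in\R$, and $\psi(z)=O(z^{3r+1})$ as $z\to0$;
\item[(iii)] for every bounded dissipative $A\ne0$, all $h_0,\dots,h_{n-1}\in(0,h_*]$ and all $x_0,\dots,x_{n-1}\in H$,
\[
\Big\|\sum_{j<n}\Phi_{j+1,n}(A)\,\psi(h_jA)x_j\Big\|\le C\Lambda\max_{j<n}\|x_j\|,
\qquad\text{where }\ \Phi_{j,n}(z)=\prod_{j\le l<n}\phi(h_lz).
\]
\end{enumerate}
\end{thm}

By (ii) and \eqref{vN}, the operators $\Phi_{j,n}(A)$ are contractions. The point of (iii) is that the bound does not depend on $n$.

\begin{proof}
$\bullet$ We first construct a contractive function that agrees with $R$ to order $2r$. Lambert's continued fraction gives germs $T_k^\infty(z)=z/(4k-2)+O(z^3)$ at the origin with
\[
T_1^\infty(z)=\tanh(z/2),\qquad T_k^\infty=\Big(\frac{4k-2}{z}+T_{k+1}^\infty\Big)^{-1}.
\]
We truncate it. For $\kappa>0$, set $T_{r+1}=-\kappa$, define $T_r,\dots,T_1$ by the same recursion, and let $\phi_0=(1+T_1)/(1-T_1)$. If $z\in\Cm\setminus\{0\}$ or $z=\infty$, then $\Re(1/z)\le0$. By descending induction, each $T_k(z)$ is then finite with negative real part, so that $|\phi_0(z)|<1$. Near the origin $T_k(z)=z/(4k-2)+O(z^2)$ for $k\le r$. Hence $\phi_0\in\mathcal B$.

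The identities $T_k-T_k^\infty=-T_kT_k^\infty(T_{k+1}-T_{k+1}^\infty)$ and $e^z=(1+T_1^\infty)/(1-T_1^\infty)$ give
\[
\phi_0(z)-e^z=\frac{(-1)^{r+1}\,2\kappa}{\prod_{k=1}^r(4k-2)^2}\,z^{2r}+O(z^{2r+1}).
\]
By Assumption 3(b), we can choose $\kappa>0$ so that the leading coefficient equals $\beta$. Then $R-\phi_0=O(z^{2r+1})$ and $|\phi_0(i\xi)|=1-|\beta|\xi^{2r}+O(|\xi|^{2r+1})$. Since $|\phi_0|<1$ on the rest of the imaginary axis, infinity included, there is $\gamma_0>0$ with
\begin{equation}\label{phi0}
|\phi_0(i\xi)|\le1-2\gamma_0m(\xi),\qquad\xi\in\R .
\end{equation}

$\bullet$ Next we increase the order of contact with $R$. Let $N=\max(s,q+3r+1)$ and
\[
\theta(z)=\Big(1-\Big(\frac z{z-1}\Big)^N\Big)^N .
\]
Then $\theta\in\mathcal B$, $\theta=1+O(z^N)$ at the origin, and $\theta=O(z^{-N})$ at infinity. For $0<\delta\le1$ we set
\[
\phi(z)=\phi_0(z)+\big(R(z)-\phi_0(z)\big)\,\theta(z/\delta).
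\]
Since $\deg R\le s\le N$, we have $\phi\in\mathcal B$. On the imaginary axis $|\theta(i\xi/\delta)|\le C\min(1,\delta/|\xi|)^N$, while $|R-\phi_0|(i\xi)$ is at most $C|\xi|^{2r+1}$ for $|\xi|\le1$ and $C|\xi|^s$ for $|\xi|\ge1$. Thus $|\phi-\phi_0|(i\xi)\le C\delta\,m(\xi)$, with $C$ independent of $\delta$. We fix $\delta$ with $C\delta\le\gamma_0$, and \eqref{phi0} gives the bound on $\phi$ in (ii).

The function $R-\phi=(R-\phi_0)(1-\theta(\cdot/\delta))$ is $O(z^N)$ at the origin and $O(z^s)$ at infinity. By Assumptions 2 and 3(a), $\psi=(R-\phi)/E$ belongs to $\mathcal B$, and it vanishes to order at least $N-q\ge3r+1$ at the origin. This proves (i) and (ii).

$\bullet$ We turn to (iii). Write $\psi(z)=\psi_1(z)\,z/(1-z)$. Then $\psi_1\in\mathcal B$ and $|\psi_1(i\xi)|^2\le Cm(\xi)^3$. The vectors $\tilde x_j=h_jA(I-h_jA)^{-1}x_j$ satisfy, by \eqref{vN},
\[
\|\tilde x_j\|\le\min(1,h_j\|A\|)\,X,\qquad X=\max_j\|x_j\| .
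\]
We sort the steps by size. For $k\in\mathbb Z$, let $J_k$ be the set of indices $j<n$ with $2^k\le h_j\|A\|<2^{k+1}$, and for $j\in J_k$ let $\sigma_j=\#\{l\in J_k:\ l\ge j\}$. The sum to be estimated equals
\[
\sum_jF_j(A)\,\frac{\tilde x_j}{\sigma_j},\qquad F_j(z)=\sigma_j\,\Phi_{j+1,n}(z)\,\psi_1(h_jz).
\]
On each $J_k$ the numbers $\sigma_j$ are distinct positive integers. Therefore
\begin{equation}\label{col}
\sum_j\frac{\|\tilde x_j\|^2}{\sigma_j^2}\le\frac{\pi^2}6X^2\sum_{k:\ 2^k\le h_*\|A\|}\min(1,4^{k+1})\le C\Lambda^2X^2 .
\end{equation}
Now fix $\xi\in\R$, and set $m_j=m(h_j\xi)\le1$ and $S_j=\sum_{j<l<n}m_l$. By (ii), $|\Phi_{j+1,n}(i\xi)|\le e^{-\gamma_0S_j}$. If $j$ and $l$ lie in the same set $J_k$, then $m_l\ge4^{-r}m_j$, and so $\sigma_jm_j\le4^r(1+S_j)$. It follows that
\[
|F_j(i\xi)|^2\le Cm_j(1+S_j)^2e^{-2\gamma_0S_j}\le C\int_{S_j}^{S_j+m_j}e^{-\gamma_0x}\,dx .
\]
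The intervals of integration do not overlap, because $S_j+m_j=S_{j-1}$. Hence $\sum_j|F_j(i\xi)|^2\le C$, and (iii) follows from \eqref{vN} and \eqref{col}.
\end{proof}

\section{Integration under error control}\label{sec3}

We begin with linear equations, for which nothing is required of the step lengths.

\begin{thm}[Stability and convergence]\label{linear}
Let Assumptions 1, 2 and 3 hold with $g=0$. Every accepted sequence with steps at most $h_*$ satisfies, for all $n$,
\begin{equation}\label{stab}
\|u_n\|\le\|u_0\|+C\Lambda\tau ,
\end{equation}
and, for every integer $k$ with $2\le k\le2r$,
\begin{equation}\label{conv}
\|u_n-e^{t_nA}u_0\|\le C\Lambda\tau+C\,t_n\,(\Lambda\tau)^{1-1/k}\,\|A^ku_0\|^{1/k}.
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{comp}(i),
\begin{equation}\label{rec}
u_{j+1}=\phi(h_jA)u_j+\psi(h_jA)\eps_j .
\end{equation}
Let $v_n=\Phi_{0,n}(A)u_0$. Iterating \eqref{rec} and using Theorem \ref{comp}(iii) with \eqref{test}, we get
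\begin{equation}\label{shadow}
\|u_n-v_n\|\le C\Lambda\tau\qquad\text{for all }n .
\end{equation}
Since $\|v_n\|\le\|u_0\|$, this proves \eqref{stab}.

The function $\eta(z)=\phi(z)-e^z$ belongs to $\mathcal B$ and vanishes to order $2r$ at the origin, and
\begin{equation}\label{tele}
v_n-e^{t_nA}u_0=\sum_{j<n}e^{(t_n-t_{j+1})A}\,\eta(h_jA)v_j .
\end{equation}
We bound $\eta(h_jA)v_j$ in two ways. Let $E_1(z)=E(z)/(1-z)^s$. By Assumptions 2 and 3(a), both $E_1$ and $\eta/E_1$ belong to $\mathcal B$. As $E_1(h_jA)u_j=(I-h_jA)^{-s}\eps_j$, the test \eqref{test} and \eqref{shadow} give
\[
\|\eta(h_jA)v_j\|\le C\|E_1(h_jA)v_j\|\le C\big(\|\eps_j\|+\|u_j-v_j\|\big)\le C\Lambda\tau .
\]
On the other hand $\eta(z)/z^k\in\mathcal B$, so that
\[
\|\eta(h_jA)v_j\|\le Ch_j^k\|A^kv_j\|\le Ch_j^k\|A^ku_0\| .
\]
Taking a weighted geometric mean, $\|\eta(h_jA)v_j\|\le Ch_j(\Lambda\tau)^{1-1/k}\|A^ku_0\|^{1/k}$. The semigroup $e^{tA}$ is contractive, so \eqref{shadow} and \eqref{tele} yield \eqref{conv}.
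\end{proof}

\begin{rem}
The proof only uses that $\tau\ge\max_{j<n}\|\eps_j\|$, so relative tolerances are covered too. For instance, if $\|\eps_j\|\le\tau_{\rm rel}\|u_j\|$ for all $j$ and $C\Lambda\tau_{\rm rel}<1$, then $\sup_n\|u_n\|\le\|u_0\|/(1-C\Lambda\tau_{\rm rel})$.
\end{rem}

With a nonlinear term there is a new difficulty. Perturbations of the stages are multiplied by polynomials in $h_nA$, which are not bounded uniformly in $A$. The next result shows that knowing the error estimate removes this amplification. Below, $H^s$ is the product of $s$ copies of $H$, and scalar matrices act on it in the natural way.

\begin{prop}[Stability of the stages]\label{stage}
Let Assumptions 2 and 3 hold, and let $Z$ be bounded and dissipative. Suppose that $w,w^+,\eps\in H$ and $W,V,G,\Delta\in H^s$ satisfy
\begin{equation}\label{sys}
W=\one w+\ma V+\Delta,\qquad V=ZW+G,\qquad w^+=w+b^TV,\qquad\eps=d^TV .
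\end{equation}
Then
\begin{gather}
\|W\|+\|V\|\le C\big(\|w\|+\|\eps\|+\|G\|+\|\Delta\|\big),\label{st1}\\
\|w^+-\phi(Z)w-\psi(Z)\eps\|\le C\big(\|G\|+\|\Delta\|\big).\label{st2}
\end{gather}
\end{prop}

\begin{proof}
The coefficient of $z^s$ in $E$ is $d^T\ma^{s-1}\one$, so $d^T\ma^{s-1}\neq0$. Since $\ma^s=0$, the rows $d^T,d^T\ma,\dots,d^T\ma^{s-1}$ are linearly independent. By the pole placement theorem \cite[Chapter 5]{Son}, there is then $p\in\R^s$ such that $\tilde\ma=\ma+pd^T$ has $1$ as its only eigenvalue. With $M(z)=(I-z\tilde\ma)^{-1}$, all entries of $M(z)$ and $zM(z)$ belong to $\mathcal B$.

The first equation in \eqref{sys} can be written $W=\one w+\tilde\ma V-p\,\eps+\Delta$. Inserting it in the second one gives
\begin{equation}\label{V}
V=M(Z)\big[Z(\one w-p\,\eps+\Delta)+G\big].
\end{equation}
This bounds $V$ by \eqref{vN}, hence also $W$, and \eqref{st1} follows.

Applying $b^T$ and $d^T$ to \eqref{V}, we obtain
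\begin{equation}\label{two}
w^+=R_1(Z)w+B(Z)\eps+\rho_1,\qquad D(Z)\eps=E_1(Z)w+\rho_2,
\end{equation}
where $\|\rho_1\|+\|\rho_2\|\le C(\|G\|+\|\Delta\|)$ and the functions
\[
R_1=1+zb^TM\one,\qquad B=-zb^TMp,\qquad E_1=zd^TM\one,\qquad D=1+zd^TMp
\]
belong to $\mathcal B$. The formula for the determinant of a rank-one perturbation gives
\[
D(z)=\frac{\det(I-z\ma)}{\det(I-z\tilde\ma)}=(1-z)^{-s}.
\]
In the scalar case with $G=\Delta=0$, the relations \eqref{two} read $R=R_1+BE$ and $E_1=DE$. In particular $E_1$ is the function used in the previous proof, and $E_1(\infty)\ne0$.

Consider $\chi=(R_1-\phi)/E_1$. It is bounded at infinity. By Theorem \ref{comp}(i) it equals $(\psi-B)(1-z)^s$, so it has no pole in $\Cm$. Thus $\chi\in\mathcal B$ and $\chi D+B=\psi$. From \eqref{two},
\[
w^+-\phi(Z)w=\chi(Z)E_1(Z)w+B(Z)\eps+\rho_1=\psi(Z)\eps+\rho_1-\chi(Z)\rho_2,
\]
which proves \eqref{st2}.
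\end{proof}

From here on, the argument follows the pattern used for implicit methods in \cite{BHV}.

\begin{thm}[Semilinear equations]\label{semi}
Let Assumptions 1, 2 and 3 hold. There is $\gamma_1>0$ with the following property. Let $y$ be a solution of \eqref{ode}, consider an accepted sequence with steps at most $h_*$, where $h_*L\le\gamma_1$, and put $e_n=u_n-y(t_n)$.
\begin{enumerate}
\item[(i)] If $y$ is of class $C^2$, then
\[
\|e_n\|\le Ce^{CLt_n}\Big(\|e_0\|+\Lambda\tau+t_nh_*\sup_{[0,t_n]}\|\ddot y\|\Big).
\]
\item[(ii)] Let $\ell_j$ and $\bar\eps_j$ be the local error and the error estimate of the step of length $h_j$ started from the exact value $y(t_j)$. Then
\[
\|e_n\|\le Ce^{CLt_n}\Big(\|e_0\|+\Lambda\tau+\Lambda\max_{j<n}\|\bar\eps_j\|+\sum_{j<n}\|\ell_j\|\Big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
For each step $j$, choose reference stages $\bar U\in H^s$ and set $\bar K_i=h_jf(t_j+c_ih_j,\bar U_i)$ and
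\[
\Delta_j=\one y(t_j)+\ma\bar K-\bar U,\qquad\ell_j=y(t_j)+b^T\bar K-y(t_{j+1}),\qquad\bar\eps_j=d^T\bar K .
\]
The differences $W=U-\bar U$ and $V=K-\bar K$ satisfy \eqref{sys} with
\[
Z=h_jA,\quad w=e_j,\quad w^+=e_{j+1}-\ell_j,\quad\eps=\eps_j-\bar\eps_j,\quad\Delta=\Delta_j,\quad\|G\|\le h_jL\|W\| .
\]
If $\gamma_1$ is small enough, \eqref{st1} implies $\|G\|\le Ch_jL(\|e_j\|+\tau+\|\bar\eps_j\|+\|\Delta_j\|)$. Then \eqref{st2} gives
\begin{gather*}
e_{j+1}=\phi(h_jA)e_j+\psi(h_jA)(\eps_j-\bar\eps_j)+\rho_j,\\
\|\rho_j\|\le Ch_jL\big(\|e_j\|+\tau+\|\bar\eps_j\|\big)+C\|\Delta_j\|+\|\ell_j\| .
\end{gather*}
We iterate this recursion. The terms containing $\eps_j$ are bounded by Theorem \ref{comp}(iii). Those containing $\bar\eps_j$ can be bounded either in the same way or one by one. With $\mathcal E_n=\min\big(\Lambda\max_{j<n}\|\bar\eps_j\|,\ \sum_{j<n}\|\bar\eps_j\|\big)$, we find
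\[
\|e_n\|\le\|e_0\|+C(1+Lt_n)(\Lambda\tau+\mathcal E_n)+C\sum_{j<n}\big(\|\Delta_j\|+\|\ell_j\|\big)+CL\sum_{j<n}h_j\|e_j\| .
\]
The discrete Gronwall lemma yields
\[
\|e_n\|\le Ce^{CLt_n}\Big(\|e_0\|+\Lambda\tau+\mathcal E_n+\sum_{j<n}\big(\|\Delta_j\|+\|\ell_j\|\big)\Big).
\]
For (ii), take for $\bar U$ the stages of the step started from $y(t_j)$, so that $\Delta_j=0$. For (i), take $\bar U_i=y(t_j+c_ih_j)$, so that $\bar K_i=h_j\dot y(t_j+c_ih_j)$. Since $c=\ma\one$, $b^T\one=1$ and $d^T\one=0$, Taylor's formula gives $\|\Delta_j\|+\|\ell_j\|+\|\bar\eps_j\|\le Ch_j^2\sup\|\ddot y\|$.
\end{proof}

\begin{rem}
Some term that depends on the step lengths is unavoidable here, since a forcing $g(t)$ may vanish at all the nodes of a step. Estimate (i) is only of first order in $h_*$, but it is insensitive to order reduction. If the classical bounds $\ell_j=O(h_j^6)$ and $\bar\eps_j=O(h_j^5)$ of a 5(4) pair hold along the exact solution, then (ii) gives an error $O(\Lambda(\tau+h_*^5))$. If $g(t,0)=0$, then (i) with $y=0$ is a stability estimate.
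\end{rem}

\begin{rem}\label{frozen}
The linear part may vary, at the price of a larger factor. Suppose that for each step there is a bounded dissipative $A_j$ such that, for $t\in[t_j,t_{j+1}]$ and $v,\bar v\in H$,
\[
\|f(t,v)-f(t,\bar v)-A_j(v-\bar v)\|\le L\big(\|v-\bar v\|+h_j\|A_j(v-\bar v)\|\big).
\]
Then Theorem \ref{semi} holds with $\sqrt n$ in place of $\Lambda$. Indeed, with $Z=h_jA_j$ we have $\|G\|\le Ch_jL(\|W\|+\|V\|+\|G\|)$, so \eqref{st1} leads to the same bound on $G$. Moreover $|\phi|^2+\gamma|\psi|^2\le1$ on the imaginary axis by Theorem \ref{comp}(ii). Hence \eqref{vN} gives $\|\phi(Z)w+\psi(Z)\eps\|^2\le\|w\|^2+C\|\eps\|^2$, and iterating this inequality replaces Theorem \ref{comp}(iii).
\end{rem}

We now ask how small the steps must be. The standard controller \cite[Section II.4]{HNW} multiplies the last trial step, accepted or not, by
\begin{equation}\label{ctrl}
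\min\Big\{\nu_+,\ \max\big\{\nu_-,\ \nu\,(\tau/\|\eps\|)^{1/q}\big\}\Big\},\qquad0<\nu_-<\nu<1<\nu_+,
\end{equation}
where $\eps$ is the error estimate of that trial step. We bound the steps from below by propagating a bound on a time derivative of the solution from one step to the next. Accumulation of updates is excluded in the same way in event-triggered control \cite{BE}.

\begin{thm}[Minimal step size]\label{dwell}
Let Assumptions 1, 2 and 3 hold with $g=0$. There is $\gamma_2>0$ such that, with
\[
h_\flat=\gamma_2\min\Big\{\frac1{\|A\|},\ \Big(\frac\tau{\|A^qu_0\|}\Big)^{1/q}\Big\},
\]
every accepted sequence satisfies
\begin{equation}\label{small}
\|E(hA)u_n\|\le\tau\,(h/h_\flat)^q\qquad\text{for all $n$ and all }0<h\le h_\flat .
\end{equation}
In particular, a step of length at most $h_\flat$ is always accepted. If the first trial step lies in $[\nu_-\nu h_\flat,T]$, the controller \eqref{ctrl} reaches time $T$ after at most $C'(1+T/h_\flat)$ trial steps, rejected ones included, where $C'$ depends only on $\nu_-,\nu,\nu_+$.
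\end{thm}

\begin{proof}
We claim that, for all $n$,
\begin{equation}\label{reg}
\|A^qu_n\|\le\|A^qu_0\|+C\tau\|A\|^q .
\end{equation}
Let $n\geq1$. Let $k$ be the last index smaller than $n$ with $h_k\|A\|\ge1$, and let $k=0$ if there is none. In the first case, since $z^q/E(z)\in\mathcal B$, the acceptance of step $k$ gives
\[
\|A^qu_k\|\le Ch_k^{-q}\|\eps_k\|\le C\tau\|A\|^q .
\]
So $u_k$ satisfies \eqref{reg} in both cases. By \eqref{rec},
\[
A^qu_n=\Phi_{k,n}(A)A^qu_k+\sum_{k\le j<n}\Phi_{j+1,n}(A)\psi(h_jA)A^q\eps_j,
\]
where $\|A^q\eps_j\|\le\tau\|A\|^q$. The term $j=k$ of the sum is at most $C\tau\|A\|^q$. So is the rest of the sum, by Theorem \ref{comp}(iii) with $h_*=1/\|A\|$. This proves \eqref{reg}.

For $h\|A\|\le1$ we have $\|E(hA)u_n\|\le Ch^q\|A^qu_n\|$. With \eqref{reg}, this gives \eqref{small} when $\gamma_2$ is small enough.

If a trial step satisfies $h\le\nu h_\flat$, the factor \eqref{ctrl} is at least $1$, by \eqref{small}. Otherwise the next trial step is at least $\nu_-\nu h_\flat$. Hence no trial step is smaller than $\nu_-\nu h_\flat$, and the number of accepted steps up to time $T$ satisfies $n_a\le1+T/(\nu_-\nu h_\flat)$. A rejection multiplies the step by at most $\nu$, and an acceptance by at most $\nu_+$. The number $n_r$ of rejections therefore satisfies $\nu_-\nu h_\flat\le T\nu_+^{n_a}\nu^{n_r}$, which completes the count.
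\end{proof}

It remains to see that Theorem \ref{linear} cannot be improved.

\begin{thm}[Optimality]\label{optimal}
Let Assumption 2 hold, let $g=0$ and let $\tau>0$.
\begin{enumerate}
\item[(i)] For every $n\geq 1$, there are a skew-adjoint $A$ on $\C^n$ and an accepted sequence with $\Lambda^2\le Cn$, $t_n\le2$, $\|u_0\|\le\tau$ and $\|u_n\|\ge\gamma\tau\sqrt n$. Thus the factor $\Lambda$ in \eqref{stab} is sharp.
\item[(ii)] If Assumption 3(b) fails, then for $A=i\omega$ with $\omega$ large there is an accepted sequence with $h_*\omega\le1$, $t_n\le1$, $\omega^{2r}|u_0|\le\tau$ and $|u_n|\ge\gamma\tau\omega^{q/(2r)}$.
\item[(iii)] If Assumption 3(a) fails and the pair has rational coefficients, there are a dissipative scalar $A$ and a step that is accepted for every $\tau$ and has a nonzero error.
\end{enumerate}
Consequently, among the pairs with rational coefficients that satisfy Assumption 2, estimate \eqref{conv} holds exactly for those that satisfy Assumption 3.
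\end{thm}

\begin{proof}
$\bullet$ For $\lambda\ge2$ and $\mu\in\mathbb Z$, write $R_\mu=R(i\lambda^{\mu-1/2})$, and define $E_\mu$ likewise. Fix $\lambda$ so large that $|R_\mu|\ge\gamma\lambda^{\mu-1/2}\ge2$ for $\mu\ge1$, and that all products $|R_0R_{-1}\cdots R_{-\mu}|$, $\mu\ge0$, lie in $[1/2,2]$. The numbers $P_\mu=|R_1\cdots R_\mu|^{-1}$ then decay faster than any geometric sequence.

Take $A=\operatorname{diag}(i\lambda^{l-1/2})_{1\le l\le n}$ and $h_j=\lambda^{-j}$ for $0\le j<n$. Let the $l$-th component of $u_0$ be $\alpha\tau P_l$, with $\alpha>0$. Step $j$ multiplies component $l$ by $R_{l-j}$. So this component of $u_j$ has modulus $\alpha\tau P_{l-j}$ if $j<l$, and modulus between $\alpha\tau/2$ and $2\alpha\tau$ if $j\ge l$. Hence
\[
\|\eps_j\|^2\le\alpha^2\tau^2\Big(\sum_{\mu\ge1}|E_\mu|^2P_\mu^2+4\sum_{\mu\le0}|E_\mu|^2\Big),
\]
and both series converge. For a small $\alpha$ independent of $n$, all steps are accepted and $\|u_0\|\le\tau$. Finally $\|u_n\|\ge\alpha\tau\sqrt n/2$ and $h_*\|A\|=\lambda^{n-1/2}$, which proves (i).

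$\bullet$ If $(-1)^r\beta>0$, then $|R(i\xi)|\ge1+\gamma\xi^{2r}$ for small $\xi>0$. Take $\xi=\omega^{-1/(2r)}$, the constant step $h=\xi/\omega$, and $n=\lfloor1/h\rfloor$. Then $|R(i\xi)|^n\ge e^{\gamma/\xi}$. Choose $u_0$ so that $|u_n|=\tau/|E(i\xi)|$. Since $|u_j|$ increases with $j$, all steps are accepted. Moreover $|u_n|\ge\gamma\tau\xi^{-q}$ and $|u_0|\le C\tau\xi^{-q}e^{-\gamma/\xi}$, which proves (ii). These data violate \eqref{conv} as $\omega\to\infty$.

$\bullet$ Let $z_0\in\Cm\setminus\{0\}$ be a zero of $E$, and take $A=z_0$, $h_0=1$ and $u_0=1$. Then $\eps_0=0$. The numbers $z_0$ and $R(z_0)$ are algebraic, while $e^{z_0}$ is transcendental by Lindemann's theorem. So $u_1\ne e^{z_0}$, which proves (iii) and violates \eqref{conv} as $\tau\to0$.
\end{proof}

\section{Examples of application}\label{sec4}

The assumptions on a pair can be read off two polynomials. We check them for some common pairs, whose coefficients can be found in \cite{HNW,BS}, and then turn to equations.

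\paragraph{The Dormand--Prince pair.}
Here $s=7$ and
\[
R(z)=\sum_{k=0}^5\frac{z^k}{k!}+\frac{z^6}{600},\qquad E(z)=-\frac{z^5\,(97-39z+5z^2)}{120000}.
\]
Thus $q=5$, $r=3$ and $\beta=\frac1{600}-\frac1{720}=\frac1{3600}$. The nonzero roots of $E$ are $(39\pm i\sqrt{419})/10$, which lie in the right half-plane. Assumptions 2 and 3 hold, so all the estimates of Section \ref{sec3} apply. In the proof of Theorem \ref{comp} one finds $\kappa=2$ and
\[
\phi_0(z)=\frac{120+36z-z^3}{120-84z+24z^2-3z^3}.
\]

\paragraph{Other classical pairs.}
The three-stage, third-order Shu--Osher method with Heun's method embedded has $E(z)=z^3/6$, $r=2$ and $\beta=-1/24$. It satisfies both assumptions.

Fehlberg's six-stage pair, advanced with its fifth-order formula, has $E(z)=-z^5/780+z^6/2080$, $r=3$ and $\beta=\frac1{2080}-\frac1{720}<0$. It violates Assumption 3(b). By Theorem \ref{optimal}(ii), accepted sequences for this pair can have errors of size $\tau\|A\|^{5/6}$ on data for which the Dormand--Prince pair has errors $O(\Lambda\tau)$.

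The Bogacki--Shampine pair \cite{BS} has $E(z)=-z^3(1+z)/48$. It violates Assumption 3(a), so \eqref{conv} fails for it.

\paragraph{Linear hyperbolic systems.}
Let $A$ come from an energy-stable discretization of a linear symmetric hyperbolic system with mesh size $\Delta x\le1/2$, for instance an upwind discontinuous Galerkin method. Then $\|A\|=O(1/\Delta x)$, and $A$ is in general not normal. Suppose that $\|A^ku_0\|$ is bounded independently of the mesh for $k\le6$. We use the Dormand--Prince pair, with the test \eqref{test} taken in the energy norm. On a fixed time interval, and as long as $\tau\sqrt{|\log\Delta x|}\le1$, Theorem \ref{linear} bounds the time discretization error by
\[
O\Big(\big(\tau\sqrt{|\log\Delta x|}\,\big)^{5/6}\Big).
\]
By Theorem \ref{dwell}, the controller \eqref{ctrl} uses $O(\Delta x^{-1}+\tau^{-1/5})$ trial steps, although it is given no information on the mesh or on the wave speeds. This agrees with the weak dependence of the tolerance on the mesh reported in \cite{RDPK,Ran}.

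\paragraph{A damped sine-Gordon equation.}
On a bounded domain $\Omega$, consider $w_{tt}-\Delta w+\mu(x)w_t+\sin w=0$ with Dirichlet conditions and a bounded damping $\mu\ge0$. Take its Galerkin approximation in a finite element space $X\subset H^1_0(\Omega)$, and equip $H=X\times X$ with the energy norm. The linear part is dissipative, and the nonlinear part is Lipschitz with $L$ bounded by the Poincar\'e constant of $\Omega$. Theorem \ref{semi} therefore applies under a bound on the steps that does not depend on the mesh. On quasi-uniform meshes, $\Lambda=O(\sqrt{|\log\Delta x|})$.

\paragraph{A monotone equation that defeats the test.}
The linear operator $A$ cannot be replaced by an arbitrary monotone nonlinearity. We show this for the Dormand--Prince pair with a spurious fixed point, in the spirit of \cite{AGH}. Prescribe
\[
K_1=K_7=-1,\qquad K_2=1,\qquad K_4=4,\qquad K_6=5 .
\]
The two linear equations $b^TK=d^TK=0$ then give $K_3=-1.578\ldots$ and $K_5=7.626\ldots$. Starting from $u=0.1$, the stages $U=\one u+\ma K$ are, to two decimals,
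\[
U=(0.1,\ -0.1,\ 0.25,\ -10.22,\ -31.12,\ -28.54,\ 0.1),
\]
with $U_7=U_1$ exactly. The points $(U_i,K_i)$, their dilates by the factors $1000^l$, $l\ge1$, and the origin lie on a strictly decreasing graph. The slopes between consecutive points take finitely many values. Hence these points lie on the graph of a smooth function $F$ with $F(0)=0$ and $-C\le F'\le-\gamma$.

Given $h>0$, all solutions of $\dot y=F(y)/h$ converge to $0$ exponentially, and the equation is dissipative, contractive and of gradient type. Yet each value $u=1000^l/10$ is fixed by the step of length $h$, with error estimate exactly zero. So, whatever the tolerance, the accepted sequences have no bounded absorbing set. The stability theorems of \cite{SH} for these three nonlinear classes therefore do not extend to the Dormand--Prince pair.

\section{Conclusion}

For the Dormand--Prince pair, and for every pair satisfying Assumptions 2 and 3, the usual acceptance test implies stability and convergence on linear dissipative systems, and on their Lipschitz perturbations under a step bound that is independent of the linear part. The stiffness enters only through the square root of a logarithm, which is the exact order. In the linear case, the standard controller attains the step size given by the CFL condition up to a constant factor, whenever accuracy does not require smaller steps.

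The analysis has limits. The arithmetic is exact, the constants are not optimized, and the estimate must be measured in a norm that dominates the one in which $A$ is dissipative. Pairs that advance with a formula of even order are not treated. The lower bounds of Theorem \ref{optimal} concern general accepted sequences, and a particular controller might avoid them. The bound on the number of steps is proved only for linear equations.

The last example shows that an extension to fully nonlinear problems must use more than monotonicity. Smooth solutions of quasilinear conservation laws are a natural next case, with Remark \ref{frozen} as a starting point. It would also be useful to know whether the factor $\sqrt n$ in that remark can be made logarithmic.

\begin{thebibliography}{99}\small

\bibitem{AGH} M.~A. Aves, D.~F. Griffiths and D.~J. Higham. Does error control suppress spuriosity? \emph{SIAM J. Numer. Anal.}, 34:756--778, 1997.

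\bibitem{BE} L.~Baudouin and S.~Ervedoza. Event triggered control and exponential stability for infinite dimensional linear systems. arXiv preprint, 2025.

\bibitem{BS} P.~Bogacki and L.~F. Shampine. A 3(2) pair of Runge--Kutta formulas. \emph{Appl. Math. Lett.}, 2:321--325, 1989.

\bibitem{BHV} K.~Burrage, W.~H. Hundsdorfer and J.~G. Verwer. A study of B-convergence of Runge--Kutta methods. \emph{Computing}, 36:17--34, 1986.

\bibitem{DP} J.~R. Dormand and P.~J. Prince. A family of embedded Runge--Kutta formulae. \emph{J. Comput. Appl. Math.}, 6:19--26, 1980.

\bibitem{FN} M.~Feischl and D.~Niederkofler. Optimal adaptive implicit time stepping. arXiv:2506.18809, 2025.

\bibitem{Gus} K.~Gustafsson. Control theoretic techniques for stepsize selection in explicit Runge--Kutta methods. \emph{ACM Trans. Math. Software}, 17:533--554, 1991.

\bibitem{HNW} E.~Hairer, S.~P. N{\o}rsett and G.~Wanner. \emph{Solving Ordinary Differential Equations I}. Springer, 2nd edition, 1993.

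\bibitem{HW} E.~Hairer and G.~Wanner. \emph{Solving Ordinary Differential Equations II}. Springer, 2nd edition, 1996.

\bibitem{Hall} G.~Hall. Equilibrium states of Runge--Kutta schemes. \emph{ACM Trans. Math. Software}, 11:289--301, 1985.

\bibitem{HH} G.~Hall and D.~J. Higham. Analysis of stepsize selection schemes for Runge--Kutta codes. \emph{IMA J. Numer. Anal.}, 8:305--310, 1988.

\bibitem{HS} D.~J. Higham and A.~M. Stuart. Analysis of the dynamics of local error control via a piecewise continuous residual. \emph{BIT}, 38:44--57, 1998.

\bibitem{HT} D.~J. Higham and L.~N. Trefethen. Stiffness of ODEs. \emph{BIT}, 33:285--303, 1993.

\bibitem{LS} H.~Lamba and A.~M. Stuart. Convergence results for the MATLAB ode23 routine. \emph{BIT}, 38:751--780, 1998.

\bibitem{RDPK} H.~Ranocha, L.~Dalcin, M.~Parsani and D.~I. Ketcheson. Optimized Runge--Kutta methods with automatic step size control for compressible computational fluid dynamics. arXiv:2104.06836, 2021.

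\bibitem{RG} H.~Ranocha and J.~Giesselmann. Stability of step size control based on a posteriori error estimates. \emph{Comput. Sci. Eng.}, 1:1, 2024.

\bibitem{Ran} H.~Ranocha, A.~R. Winters, H.~G. Castro, L.~Dalcin, M.~Schlottke-Lakemper, G.~J. Gassner and M.~Parsani. On error-based step size control for discontinuous Galerkin methods for compressible fluid dynamics. arXiv:2209.07037, 2022.

\bibitem{Son} E.~D. Sontag. \emph{Mathematical Control Theory}. Springer, 2nd edition, 1998.

\bibitem{Stu} A.~M. Stuart. Probabilistic and deterministic convergence proofs for software for initial value problems. \emph{Numer. Algorithms}, 14:227--260, 1997.

\bibitem{SH} A.~M. Stuart and A.~R. Humphries. The essential stability of local error control for dynamical systems. \emph{SIAM J. Numer. Anal.}, 32:1940--1971, 1995.

\bibitem{SS} Z.~Sun and C.-W. Shu. Strong stability of explicit Runge--Kutta time discretizations. \emph{SIAM J. Numer. Anal.}, 57:1158--1182, 2019.

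\bibitem{NF} B.~Sz.-Nagy and C.~Foias. \emph{Harmonic Analysis of Operators on Hilbert Space}. North-Holland, 1970.

\bibitem{Tad} E.~Tadmor. Runge--Kutta methods are stable. arXiv:2312.15546.

\end{thebibliography}

\end{document}
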